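\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Gr}{\mathcal{R}}
\newcommand{\Nb}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the irreducibility criterion for parabolic induction\\
with a ladder representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a ladder representation and $\sigma$ any irreducible
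representation of general linear groups over a non-archimedean local division
algebra. We give a short proof of the criterion of Lapid and M\'inguez for the
irreducibility of $\pi\times\sigma$. We show that the socle of
$\pi\times\sigma$ is read off from a tableau of maximal weight. The criterion
then follows from Hall's marriage theorem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $D$ be a central division algebra of finite dimension over a
non-archimedean local field $F$. The irreducible representations $Z(\m)$ of the
groups $\GL_n(D)$ are indexed by multisegments $\m$. For $D=F$ this goes back to
Bernstein and Zelevinsky \cite{BZ,Zel}; for general $D$ see \cite{Tad,MS}. The
classification does not say when a product $Z(\m)\times Z(\n)$ is irreducible.
Lapid and M\'inguez settled this when $\m$ is a ladder and $\n$ is arbitrary
\cite[Proposition 6.20]{LM16}. They showed that the socle of the product is
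$Z(\m+\n)$ exactly when an explicit bipartite graph has a matching which covers
one of its sides, and that a second matching condition governs the cosocle.

Their proof has several stages. It starts from the theorem of Jantzen and
M\'inguez on a supercuspidal factor \cite{Jan,Min} and extends it to a segment
by means of greedy matchings. This leads to a recursion for the socle, which
alternates between the Zelevinsky and Langlands classifications. Two exchange
arguments then carry the matchings through the M\oe glin--Waldspurger algorithm
\cite{MW}. The generalizations in \cite{LM20,LM25,LM26} build on the ladder
case. Recently Droschl \cite{Dro26} used vanishing cycles to describe the socle,
in terms of preprojective algebras, for the much larger class of factors
attached to rigid components.

Here we prove the criterion in full, for every $D$ (Theorem \ref{thm: main}), by
a route which skips all of these stages. It also gives a closed formula for the
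socle in place of the recursion (Theorem \ref{thm: socle}). We assume only the
Zelevinsky classification, the geometric lemma, three classical properties of
intertwining operators, and Hall's theorem.

The idea is to multiply the ladder representation $\pi$ by a large product of
Speh representations. The result has a filtration whose quotients are again
products of Speh representations, one for each tableau on $\m$. For such a
quotient $M$, both the socle of $M\times\sigma$ and the order of the pole of the
intertwining operator $\sigma\times M\to M\times\sigma$ are easy to find. Once
the filtration is sorted, the first quotient with the largest pole determines
$\soc(\pi\times\sigma)$.

Several ingredients are borrowed. Lemma \ref{lem: KKKO} is due to Kang,
Kashiwara, Kim and Oh \cite{KKKO15,KKKO18} and was carried over to $p$-adic
groups in \cite[\S2]{LM18}. Lemma \ref{lem: KL} is a special case of the formula
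of Kret and Lapid \cite{KL}. We include short proofs of both. The multiplication
trick is the Laurent phenomenon, as used by Kashiwara and Kim \cite{KK}. The
homomorphism $\varphi$ of \S\ref{sec: ladders} is a form of the factorization
coordinates of \cite{BFZ} and of the truncated $q$-characters of \cite{HL}.
Proposition \ref{prop: character} and the proof of Corollary \ref{cor: square}
mirror the fact that snake modules are thin and special \cite{MY}. Nor is the
value of the pole order in Theorem \ref{thm: socle} new in substance. It was
expressed through matchings in \cite{Dro25}, and Cao, Fujita and Murakami
\cite[\S5]{CFM} relate pole orders to the tropical invariants of \cite{Cao} in
monoidal categorifications of cluster algebras. What we add is the direct
argument of \S\ref{sec: socle}, which needs no cluster theory, and the passage
from tableaux to matchings.

Section \ref{sec: prelim} collects the background. In \S\ref{sec: ladders} we
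expand a ladder representation as a sum over tableaux and treat products of Speh
representations. The socle is computed in \S\ref{sec: socle}, and the criterion
is deduced in \S\ref{sec: criterion}.

\section{Preliminaries}\label{sec: prelim}

A representation of degree $n\ge0$ is a smooth complex representation of finite
length of $G_n=\GL_n(D)$. We write $\times$ for normalized parabolic induction
and $[V]$ for the class of $V$ in the Grothendieck ring, which is commutative.
As in \cite{LM16}, $V$ is called SI if its socle is irreducible and has
multiplicity one in $[V]$. In that case every non-zero subrepresentation of $V$
is SI with the same socle, and every endomorphism of $V$ is a scalar.

\subsection{Classification}

Fix an irreducible supercuspidal representation $\rho$. Let $\nu_\rho$ be the
positive power of $|\cdot|$ (composed with the reduced norm) for which
$\rho\times\rho\nu_\rho$ is reducible, and put $\rho_c=\rho\nu_\rho^c$. Until
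\S\ref{sec: end} all representations are supported on the line
$\{\rho_c:c\in\Z\}$. We call $(c_1,\dots,c_k)$ a \emph{word} of $V$ if
$\rho_{c_1}\otimes\dots\otimes\rho_{c_k}$ is a subquotient of a Jacquet module
of $V$.

To a segment $[a,b]$, $a\le b$, one attaches the irreducible representation
$Z([a,b])=\soc(\rho_a\times\dots\times\rho_b)$. Its non-zero Jacquet modules for
maximal parabolic subgroups are the $Z([a,c])\otimes Z([c+1,b])$, so its only
word is $(a,\dots,b)$. A multisegment is a formal sum of segments. We read
$[b+1,b]$ as $0$, and $Z(0)$ is the trivial representation of $G_0$. Write
\[
[a,b]\prec[c,d]\ \text{ if }\ a<c\le b+1\le d,\qquad
[a,b]\trianglelefteq[c,d]\ \text{ if }\ a\le c\le b\le d.
\]
The second relation is the same as $[a-1,b-1]\prec[c,d]$.

For a multisegment $\n$, let $\zeta(\n)$ be the product of the $Z(\Gamma)$,
$\Gamma\in\n$, in non-increasing order of right endpoints. Let $\tilde\zeta(\n)$
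be the product in the reverse order. We use the following facts
\cite{Zel,Tad,MS}.
\begin{enumerate}
\item[(Z1)] $\zeta(\n)$ is SI, and its socle $Z(\n)$ is isomorphic to the
cosocle of $\tilde\zeta(\n)$. Each irreducible representation is $Z(\n)$ for a
unique $\n$.
\item[(Z2)] The other composition factors of $\zeta(\n)$ have the form $Z(\n')$,
where $\n'$ arises from $\n$ by one or more moves
$[a,b]+[c,d]\mapsto[a,d]+[c,b]$ with $[a,b]\prec[c,d]$.
\item[(Z3)] If $[a,b]\prec[c,d]$, then $Z([a,b])\times Z([c,d])$ has length two,
with factors $Z([a,b]+[c,d])$ and $Z([a,d])\times Z([c,b])$.
\end{enumerate}
Define the \emph{height} by $h([a,b])=a(b-a+1)$, extended linearly. A move as in
(Z2) lowers the height by $(c-a)(d-b)>0$. Hence
\begin{equation}\label{eq: triangular}
\begin{aligned}
{}[\zeta(\n)]&=[Z(\n)]+\text{terms of smaller height},\\
[Z(\n)\times Z(\n')]&=[Z(\n+\n')]+\text{terms of smaller height}.
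\end{aligned}
\end{equation}

\subsection{Intertwining operators}

For non-zero $V$ and $W$ let
$J_{V,W}(s):V|\cdot|^s\times W\to W\times V|\cdot|^s$ be the standard
intertwining operator, which is meromorphic in $s$ \cite[\S IV]{Wal}. Let
$\Lambda(V,W)$ be the order of its pole at $s=0$. Its leading coefficient there
is a non-zero morphism $R_{V,W}:V\times W\to W\times V$. We need three
properties. The first two come from the defining integral, and the third is due
to Olshanski \cite{Ols}.
\begin{enumerate}
\item[(I1)] $J_{V,W}$ is functorial in $V$ and $W$.
\item[(I2)] $J_{V\times V',W}=(J_{V,W}\times1)(1\times J_{V',W})$ and
$J_{V,W\times W'}=(1\times J_{V,W'})(J_{V,W}\times1)$.
\item[(I3)] $\Lambda(\rho_c,\rho_c)=1$.
\end{enumerate}
Let $V'\ne0$ be a subquotient of $V$. By (I1), $R_{V,W}$ induces a map
$V'\times W\to W\times V'$, and
\begin{equation}\label{eq: subquotient}
\Lambda(V',W)\le\Lambda(V,W),\ \text{with equality if and only if this map is
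non-zero.}
\end{equation}
Together with (I2), this gives
\begin{equation}\label{eq: subadditive}
\Lambda(V,W)\le\sum_i\Lambda(V_i,W)\quad
\text{if $V$ is a subquotient of $V_1\times\dots\times V_k$.}
\end{equation}
If $V$ is a subrepresentation and the composite of the $R_{V_i,W}$ is non-zero
on $V\times W$, then \eqref{eq: subadditive} is an equality and this composite
restricts to $R_{V,W}$. The same statements hold in the second variable.

\begin{lem}\label{lem: regular}
We always have $\Lambda(V,W)\ge0$. If $V$ and $W$ are irreducible and
$\Lambda(V,W)>0$, then some non-empty prefix of a word of $V$ is a permutation
of a suffix of a word of $W$.
\end{lem}

\begin{proof}
On functions $f$ supported in the open cell, $(J_{V,W}(s)f)(1)$ is an integral
over a compact set. It is therefore entire, and for suitable $f$ it is non-zero
at $s=0$. Hence $\Lambda(V,W)\ge0$. If $\Lambda(V,W)>0$, then the non-zero map
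$f\mapsto(R_{V,W}f)(1)$, from the Jacquet module of $V\times W$ to $W\otimes V$,
kills the contribution of the open cell. By the geometric lemma \cite{BZ},
$W\otimes V$ is then a subquotient of $(V_1\times W_1)\otimes(V_2\times W_2)$,
where $V_1\otimes V_2$ and $W_1\otimes W_2$ are composition factors of Jacquet
modules of $V$ and $W$, and $V_1$ has positive degree. Thus $V_1$ and $W_2$ have
the same supercuspidal support, counted with multiplicities.
\end{proof}

\begin{lem}[\cite{KKKO15,KKKO18,LM18}]\label{lem: KKKO}
Let $\sigma$ be irreducible.
\begin{enumerate}
\item If $U\subset V\times\sigma$ is a non-zero subrepresentation and
$g:\sigma\times W\to W'$ is a non-zero morphism, then $1\times g$ is non-zero on
$U\times W$. The same holds with all products reversed.
\item We have $\Lambda(\sigma,V\times W)=\Lambda(\sigma,V)+\Lambda(\sigma,W)$,
and $R_{\sigma,V\times W}$ is the composite
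$(1\times R_{\sigma,W})(R_{\sigma,V}\times1)$. Likewise for the pair
$(V\times W,\sigma)$.
\item If $\pi$ is irreducible and $\pi\times\pi$ is SI, then $\pi\times\sigma$
is SI and its socle is the image of $R_{\sigma,\pi}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p,q,r$ be the degrees of $V,\sigma,W$. We realize induced
representations on the standard maximal compact subgroups $C_n\subset G_n$, so
that modulus characters play no role. Choose a linear form $\ell$ on $V$ such
that the map $e:U\to\sigma$, $f\mapsto(\ell\otimes1)f(1)$, is non-zero. Its
image is $G_q$-stable, so $e$ is onto. The same formula defines maps
$e':V\times(\sigma\times W)\to\sigma\times W$ and $e'':V\times W'\to W'$, and
$e''(1\times g)=ge'$. It is enough to see that $e'$ maps $U\times W$ onto
$\sigma\times W$. On $U\times W$, the map $e'$ restricts a function from
$C_{p+q+r}$ to the lower corner $C_{q+r}$ and then applies $e\otimes1$. The
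first step is onto because the Grassmannian of $G_{q+r}$ is closed in that of
$G_{p+q+r}$. The second is onto because induction is exact. The reversed
statement has the same proof.

(2) Apply (1) to the image of $R_{\sigma,V}$ and $g=R_{\sigma,W}$, and
symmetrically.

(3) Since $R_{\pi,\pi}$ is a scalar, (2) shows that $R=R_{\pi\times\sigma,\pi}$
is a non-zero multiple of $1\times R_{\sigma,\pi}$. Let
$\tau\subset\pi\times\sigma$ be irreducible and put $Q=(\pi\times\sigma)/\tau$.
By (I1), $R$ maps $\tau\times\pi$ into $\pi\times\tau$. By (1), the map
$\sigma\times\pi\to Q$ defined by $R_{\sigma,\pi}$ is therefore zero. So $\tau$
is the image of $R_{\sigma,\pi}$, and in particular $\tau$ is unique. Now $R$
induces zero on $Q\times\pi$, whereas it is non-zero on $\tau\times\pi$ by (1).
By \eqref{eq: subquotient}, $\tau$ cannot be a subquotient of $Q$.
\end{proof}

\section{Ladder and Speh representations}\label{sec: ladders}

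Fix an integer $K$. From now on segments are contained in $[1,K]$ and
representations are supported in $\{\rho_1,\dots,\rho_K\}$. Let $\Gr$ be the
Grothendieck ring of these representations.

\subsection{A character}

Let $\partial_c[V]$ be the sum of the $[V']$ over all composition factors of the
form $\rho_c\otimes V'$ in the relevant Jacquet module of $V$. By the geometric
lemma, $\partial_c$ is a derivation of $\Gr$. It lowers the degree, so it is
locally nilpotent.

Let $L$ be the free abelian group on the segments, and let $\Q[L]$ be its group
ring, with basis $e^\mu$, $\mu\in L$. Put
\[
x_{c,t}=e^{[c,t]-[c+1,t]},\qquad 1\le c\le t\le K.
\]
The exponent has height $2c-t$. Define $\varphi:\Gr\to\Q[L]$ as follows. For
$t=K,K-1,\dots,1$ in turn, and within each $t$ for $c=1,\dots,t$ in turn, apply
the automorphism $\exp(x_{c,t}\partial_c)$ of $\Gr\otimes\Q[L]$; we call this
\emph{step} $(c,t)$. At the end take the component of degree zero. Then
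$\varphi$ is a ring homomorphism, and $\varphi(V)$ has non-negative coefficients
for every representation $V$.

\begin{lem}\label{lem: phi}
The map $\varphi$ is injective. If $\varphi(V)=e^{\n}$ for a representation $V$,
then $V\simeq Z(\n)$.
\end{lem}

\begin{proof}
By definition $\varphi(Z([a,b]))$ is the sum of $x_{a,t_a}\cdots x_{b,t_b}$ over
$K\ge t_a\ge\dots\ge t_b\ge b$. The unique term of largest height is
$x_{a,b}\cdots x_{b,b}=e^{[a,b]}$. By \eqref{eq: triangular} it follows that
$\varphi(Z(\n))$ is $e^{\n}$ plus terms of smaller height, for every $\n$. This
gives the first claim, and by positivity the second.
\end{proof}

\subsection{Ladder representations}

A \emph{ladder} is a multisegment $\m=\Delta_1+\dots+\Delta_N$,
$\Delta_i=[a_i,b_i]$, with $a_1<\dots<a_N$ and $b_1<\dots<b_N$. (The numbering
is opposite to that of \cite{LM16}.) The letter $\m$ will always denote a
ladder.

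\begin{lem}[cf.\ \cite{KL}]\label{lem: KL}
Suppose that $a_i=c$ and that no segment of $\m$ begins at $c+1$. Then
$\partial_c[Z(\m)]=[Z(\m')]$, where $\m'$ is the ladder obtained by replacing
$\Delta_i$ by $[c+1,b_i]$. For all other $c$ we have $\partial_c[Z(\m)]=0$.
\end{lem}

\begin{proof}
If no segment begins at $c$, then $\partial_c$ kills $[\zeta(\m)]$, hence
$[Z(\m)]$. If $a_i=c$ and $a_{i+1}=c+1$, then $\partial_c$ kills
$[Z(\Delta_i+\Delta_{i+1})]$, which by (Z3) equals
\[
[Z([c,b_i])\times Z([c+1,b_{i+1}])]-[Z([c,b_{i+1}])\times Z([c+1,b_i])].
\]
So it kills the product of this class with the remaining $[Z(\Delta_l)]$, and
hence the constituent $[Z(\m)]$ of that product.

In the remaining case, take the direct summand of the Jacquet module whose
composition factors have the form $\rho_c\otimes{*}$. This is an exact functor.
By the geometric lemma it sends $\tilde\zeta(\m)$ and $\zeta(\m)$ to
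$\rho_c\otimes\tilde\zeta(\m')$ and $\rho_c\otimes\zeta(\m')$. So it sends
$Z(\m)$ to a quotient of the former which embeds in the latter. By (Z1) this is
$0$ or $\rho_c\otimes Z(\m')$. Finally, $\rho_c$ commutes with $Z(\Delta_l)$ for
$l>i$, since their product is irreducible. Thus
$Z(\m)\subset\zeta(\m)\hookrightarrow\rho_c\times\zeta(\m')$, and Frobenius
reciprocity excludes $0$.
\end{proof}

\begin{defi}
A \emph{box} of $\m$ is a pair $(i,c)$ with $c\in\Delta_i$. A \emph{tableau} is
an integer-valued function $T$ on the boxes such that $c\le T(i,c)\le K$ and,
whenever both sides are defined,
\begin{align}
T(i,c)&\ge T(i,c+1),\tag{T1}\\
T(i,c)&<T(i',c+1)\quad\text{for }i<i'.\tag{T2}
\end{align}
We set $\mu_T=\sum_{(i,c)}\bigl([c,T(i,c)]-[c+1,T(i,c)]\bigr)\in L$.
\end{defi}

Given (T1), it suffices to check (T2) for $i'=i+1$, because every $\Delta_l$
with $i<l<i'$ contains both $c$ and $c+1$. The smallest tableau is
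$T_0(i,c)=b_i$, and $\mu_{T_0}=\m$. We have
\begin{equation}\label{eq: height}
h(\mu_T)=\sum_{(i,c)}\bigl(2c-T(i,c)\bigr).
\end{equation}
If $(i,c)$ and $(i',c)$ are boxes with $i<i'$, then
$T(i,c)<T(i',c+1)\le T(i',c)$. As the elements $[c,t]-[c+1,t]$ form a basis of
$L$, it follows that $\mu_T$ determines $T$.

\begin{prop}\label{prop: character}
We have $\varphi(Z(\m))=\sum_Te^{\mu_T}$, where $T$ runs over the tableaux.
\end{prop}

\begin{proof}
By Lemma \ref{lem: KL}, $\partial_c^2$ kills ladder representations. So step
$(c,t)$ offers at most two options: do nothing, or remove a box $(i,c)$ and
multiply by $x_{c,t}$. By the same lemma, $(i,c)$ can be removed exactly when
neither $(i,c-1)$ nor any $(i',c+1)$ with $i'>i$ is present. A term of
$\varphi(Z(\m))$ is a way of removing all the boxes. Record it by setting
$T(i,c)=t$ if $(i,c)$ is removed at step $(c,t)$. Since step $(c,t)$ comes
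before step $(c+1,t')$ if and only if $t\ge t'$, the records are exactly the
tableaux.
\end{proof}

\subsection{Speh representations}

For $\Delta=[a,b]$ consider the Speh multisegment
\[
\s(\Delta)=[a,b]+[a+1,b+1]+\dots+[a+K-b,K].
\]
Call a multisegment \emph{full} if it is a sum of such multisegments. A segment
ending at $K$ is full, and $[a,b]=\s([a,b])-\s([a+1,b+1])$ for $b<K$. Hence
every element of $L$ is a difference of full multisegments.

\begin{lem}\label{lem: full}
Let $\s$ and $\s'$ be full and let $\n$ be any multisegment.
\begin{enumerate}
\item $\varphi(Z(\s))=e^{\s}$ and $Z(\s)\times Z(\s')\simeq Z(\s+\s')$.
\item $Z(\s)\times\zeta(\n)$ embeds in $\zeta(\s+\n)$. In particular,
$Z(\s)\times\zeta(\n)$ and $Z(\s)\times Z(\n)$ are SI with socle $Z(\s+\n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the ladder $\s(\Delta)$, condition (T2) and the bound $T\le K$ force
$T=T_0$. Thus $\varphi(Z(\s(\Delta)))=e^{\s(\Delta)}$, and (1) follows from
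Lemma \ref{lem: phi}.

We prove (2) by induction on $K$, the case $K=0$ being empty. Write
$\s=\s_1+\s_2$ and $\n=\n_1+\n_2$, where $\s_1$ and $\n_1$ collect the segments
ending at $K$. Then $\n_1$ is full, and $\s_2$ is full with respect to $K-1$. By
(1) and (Z1),
\[
Z(\s)\times\zeta(\n_1)\simeq Z(\s+\n_1)\hookrightarrow
\zeta(\s_1+\n_1)\times Z(\s_2).
\]
Multiply on the right by $\zeta(\n_2)$ and use the induction hypothesis to embed
the result in $\zeta(\s_1+\n_1)\times\zeta(\s_2+\n_2)=\zeta(\s+\n)$.
\end{proof}

Define a bilinear form on $L$ by
$\langle\Gamma,\Delta\rangle=
\mathbf 1_{\Delta\trianglelefteq\Gamma}-\mathbf 1_{\Delta\prec\Gamma}$.
Summing over the segments of $\s(\Delta)$, the terms telescope and we get
\begin{equation}\label{eq: telescope}
\langle\Gamma,\s(\Delta)\rangle=\mathbf 1_{\Delta\trianglelefteq\Gamma}.
\end{equation}

\begin{lem}\label{lem: pole}
If $\s$ is full, then $\Lambda(Z(\n),Z(\s))=\langle\n,\s\rangle$ for every $\n$.
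\end{lem}

\begin{proof}
By Lemma \ref{lem: full}, the image of $R_{\zeta(\n),Z(\s)}$ contains
$Z(\s+\n)$. This factor occurs only once in $\zeta(\n)\times Z(\s)$, namely in
$Z(\n)\times Z(\s)$. Hence $\Lambda(Z(\n),Z(\s))=\Lambda(\zeta(\n),Z(\s))$ by
\eqref{eq: subquotient}. By Lemmas \ref{lem: KKKO}(2) and \ref{lem: full}(1),
this number is additive in $\n$ and in $\s$. So fix $S=Z(\s([a,b]))$ and put
$\beta(c,d)=\Lambda(Z([c,d]),S)$. By \eqref{eq: telescope} we must show that
$\beta(c,d)$ is $1$ if $a\le c\le b\le d$ and is $0$ otherwise.

All letters in a word of $S$ are at least $a$. The last letter is $b$, because
in the proof of Proposition \ref{prop: character} only the box $(1,b)$ can be
removed last. So Lemma \ref{lem: regular} gives the vanishing. If
$a\le c\le b\le d$, then this vanishing and \eqref{eq: subadditive} yield
\begin{align*}
\beta(a,K)&\le\beta(a,c-1)+\beta(c,d)+\beta(d+1,K)=\beta(c,d),\\
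\beta(c,d)&\le\beta(c,b-1)+\beta(b,b)+\beta(b+1,d)=\beta(b,b).
\end{align*}
Now $S$ embeds in the product of the $Z([a+k,b+k])$ with $k\ge1$, followed by
$Z([a,b-1])\times\rho_b$. Only the last factor has a word ending in $b$. Hence
$\beta(b,b)\le\Lambda(\rho_b,\rho_b)=1$.

It remains to see that $\beta(a,K)\ge1$. Let $\omega=Z([a,K])$. For
$a\le x\le K$ the product $\omega\times\rho_x$ is irreducible, so
$R_{\omega,\rho_x}$ is an isomorphism. Embed $S$ in a product of such $\rho_x$,
one of which is $\rho_a$. The case of equality in \eqref{eq: subadditive} gives
$\Lambda(\omega,S)\ge\Lambda(\omega,\rho_a)$. Next,
$\omega\subset\rho_a\times\omega'$ with $\omega'=Z([a+1,K])$. By Lemma
\ref{lem: KKKO}(1), $1\times R_{\omega',\rho_a}$ is non-zero on
$\omega\times\rho_a$, and $R_{\rho_a,\rho_a}$ is an isomorphism. So in the same
way $\Lambda(\omega,\rho_a)\ge\Lambda(\rho_a,\rho_a)=1$.
\end{proof}

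\section{The socle of $\pi\times\sigma$}\label{sec: socle}

Let $\pi=Z(\m)$ be a ladder representation. Let $\sigma=Z(\n)$ be any
irreducible representation, with $\n=\sum_j\Gamma_j$ and $\Gamma_j=[c_j,d_j]$.

\subsection{A sorted filtration}

\begin{lem}\label{lem: sort}
There are a full multisegment $\s$, an enumeration $T_0,\dots,T_k$ of the
tableaux and a filtration
\[
0=V_{-1}\subset V_0\subset\dots\subset V_k=V:=Z(\s)\times\pi
\]
such that, writing $\mu_l=\mu_{T_l}$, each $\s+\mu_l$ is full,
$M_l:=V_l/V_{l-1}\simeq Z(\s+\mu_l)$, and $h(\mu_0)\ge\dots\ge h(\mu_k)$.
\end{lem}

By \eqref{eq: height}, such an enumeration does begin with the smallest tableau.

\begin{proof}
There is a full $\s$ such that all the $\s+\mu_T$ are full. For any such $\s$,
\[
\varphi(Z(\s)\times\pi)=\sum_Te^{\s+\mu_T}=\sum_T\varphi(Z(\s+\mu_T)).
\]
As $\varphi$ is injective, the composition factors of $Z(\s)\times\pi$ are the
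$Z(\s+\mu_T)$. Thus each composition series enumerates the tableaux. Choose $\s$
and the series so as to minimize the number of inversions, that is, of pairs
$l<l'$ with $h(\mu_l)<h(\mu_{l'})$. Suppose that $h(\mu_l)<h(\mu_{l+1})$ for
some $l$.

Let $\oo$ be the sum of all the $\s(\Delta)$ and let $\Omega=Z(\oo)$. By
\eqref{eq: telescope} we have $\langle[c,d],\oo\rangle=c(d-c+1)$. Hence
$\Lambda(Z(\p),\Omega)=h(\p)$ for every $\p$, by Lemma \ref{lem: pole}. With
$E=V_{l+1}/V_{l-1}$ we get
\[
\Lambda(M_l,\Omega)<\Lambda(M_{l+1},\Omega)\le\Lambda(E,\Omega).
\]
So $R_{E,\Omega}$ vanishes on $M_l\times\Omega$, and it embeds the irreducible
representation $M_{l+1}\times\Omega\simeq Z(\oo+\s+\mu_{l+1})$ in
$\Omega\times E$. We may therefore interchange the factors $l$ and $l+1$ in the
composition series $(\Omega\times V_i)_i$ of $Z(\oo+\s)\times\pi$. This removes
an inversion, contrary to our choice.
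\end{proof}

We fix these data for the rest of the section.

\begin{lem}\label{lem: locate}
Let $\tau=Z(\p)$ be an irreducible subrepresentation of $\pi\times\sigma$. Let
$l$ be the least index such that $V_l\times\sigma$ contains the socle of
$Z(\s)\times\tau\subset V\times\sigma$. Then $\p=\n+\mu_l$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: full} this socle is $Z(\s+\p)$. It embeds in
$M_l\times\sigma$, whose socle is $Z(\s+\mu_l+\n)$ by the same lemma.
\end{proof}

\begin{coro}\label{cor: square}
The representation $\pi\times\pi$ is SI.
\end{coro}

\begin{proof}
By Lemma \ref{lem: locate} and \eqref{eq: triangular}, it suffices to show that
$\m+\mu_T$ has a negative coefficient when $T\ne T_0$. Choose a box $(i,c)$ with
$t=T(i,c)>b_i$ and with $c$ maximal. It contributes $-[c+1,t]\ne0$. A positive
contribution of $[c+1,t]$ would come either from a segment $\Delta_{i'}=[c+1,t]$
or from a box with $T(i',c+1)=t$. In both cases the maximality of $c$ gives
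$T(i',c+1)=b_{i'}=t$. Then $b_{i'}>b_i$, so $i'>i$, which contradicts (T2).
\end{proof}

\subsection{Description of the socle}

Define the \emph{weight} of a tableau by $w(T)=\langle\n,\mu_T\rangle$.
Expanding $\langle\n,[c,t]-[c+1,t]\rangle$, we find that
$w(T)=\sum_{(i,c)}w_c(T(i,c))$, where
\begin{equation}\label{eq: weight}
w_c(t)=\#\{j:c_j=c,\ d_j\ge t\}-\#\{j:c_j=c+1,\ d_j>t\}.
\end{equation}
The pointwise minimum and maximum of two tableaux $T,T'$ are tableaux, and their
weights add up to $w(T)+w(T')$. So among the tableaux of maximal weight there is
a smallest one, which we call $T_*$. By \eqref{eq: height}, it is the first of
them in our enumeration.

\begin{thm}\label{thm: socle}
The representation $\pi\times\sigma$ is SI, and
\[
\soc(\pi\times\sigma)=Z(\n+\mu_{T_*}),\qquad\Lambda(\sigma,\pi)=w(T_*).
\]
In particular, $\soc(\pi\times\sigma)=Z(\m+\n)$ if and only if $w(T)\le w(T_0)$
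for all $T$.
\end{thm}

\begin{proof}
By Corollary \ref{cor: square} and Lemma \ref{lem: KKKO}(3), $\pi\times\sigma$
is SI and its socle $\tau$ is the image of $R_{\sigma,\pi}$. Take $l$ as in
Lemma \ref{lem: locate}, so that $\tau=Z(\n+\mu_l)$. Let
$\Sigma\simeq Z(\s+\n+\mu_l)$ be the socle of $Z(\s)\times\tau$.

By Lemma \ref{lem: KKKO}(2), the image of $R=R_{\sigma,V}$ lies in
$Z(\s)\times\tau$. Let $r$ be the least index such that $R$ is non-zero on
$\sigma\times V_r$. Then
\[
\Sigma\subset R(\sigma\times V_r)\subset V_r\times\sigma,
\]
so $l\le r$ and $h(\mu_l)\ge h(\mu_r)$. On the other hand,
$R(\sigma\times V_r)$ is a quotient of $\sigma\times M_r$, so $\Sigma$ is a
composition factor of $Z(\n)\times Z(\s+\mu_r)$. By \eqref{eq: triangular} this
forces $\mu_l=\mu_r$, that is, $l=r$.

Thus $R$ induces zero on $\sigma\times M_i$ for $i<l$. It induces a non-zero map
on $\sigma\times M_l$, since $\Sigma\not\subset V_{l-1}\times\sigma$. By
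\eqref{eq: subquotient}, the maximum of the $\Lambda(\sigma,M_i)$ is
$\Lambda(\sigma,V)$, and it is first attained at $i=l$. But Lemmas
\ref{lem: pole} and \ref{lem: KKKO}(2) give
\[
\Lambda(\sigma,M_i)=\langle\n,\s\rangle+w(T_i),\qquad
\Lambda(\sigma,V)=\langle\n,\s\rangle+\Lambda(\sigma,\pi).
\]
Hence $T_l=T_*$ and $\Lambda(\sigma,\pi)=w(T_*)$.
\end{proof}

\begin{rem}
For example, let $\m=[1,1]+[2,2]$ and $\n=[2,3]+[3,3]$. A tableau is a pair
$t_1<t_2$, and its weight is $\mathbf 1_{t_2=3}-\mathbf 1_{t_1<3}$. So
$T_*=(1,3)$, $\mu_{T_*}=[1,1]+[2,3]-[3,3]$, and the socle is
$Z([1,1]+[2,3]+[2,3])$.
\end{rem}

\section{Irreducibility of $\pi\times\sigma$}\label{sec: criterion}

\subsection{Matching functions}

The following definition is taken from \cite{LM16}. It makes sense for any two
multisegments $\m=\sum_i\Delta_i$ and $\n=\sum_j\Gamma_j$, ladders or not.

\begin{defi}
Let $X=\{(i,j):\Delta_i\prec\Gamma_j\}$ and
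$Y=\{(i,j):\Delta_i\trianglelefteq\Gamma_j\}$. For $(i',j')\in Y$ and
$(i,j)\in X$, write $(i',j')\rightsquigarrow(i,j)$ if
\[
i'=i\text{ and }\Gamma_{j'}\prec\Gamma_j,\qquad\text{or}\qquad
j'=j\text{ and }\Delta_i\prec\Delta_{i'}.
\]
The condition $LC(\m,\n)$ asks for an injection $f:X\to Y$ with
$f(x)\rightsquigarrow x$ for all $x$.
\end{defi}

For $A\subset X$ let $\Nb(A)$ be the set of $y\in Y$ such that
$y\rightsquigarrow x$ for some $x\in A$. By Hall's theorem, $LC(\m,\n)$ holds if
and only if $|A|\le|\Nb(A)|$ for all $A$.

\begin{lem}\label{lem: Hall}
Let $\m$ be a ladder, and suppose that the segments of $\m+\n$ lie in $[1,K-N]$.
Then
\[
\max_T\bigl(w(T)-w(T_0)\bigr)=\max_{A\subset X}\bigl(|A|-|\Nb(A)|\bigr).
\]
Hence $LC(\m,\n)$ holds if and only if $w(T)\le w(T_0)$ for all $T$.
\end{lem}

\begin{proof}
A pair $(i,j)$ lies in $X$ exactly when $(i,c_j-1)$ is a box and $d_j>b_i$. It
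lies in $Y$ exactly when $(i,c_j)$ is a box and $d_j\ge b_i$. So
\eqref{eq: weight} gives $w(T)-w(T_0)=|A_T|-|B_T|$, where
\[
A_T=\{(i,j)\in X:d_j\le T(i,c_j-1)\},\qquad
B_T=\{(i,j)\in Y:d_j<T(i,c_j)\}.
\]
Let $(i,j)\in A_T$. If $(i,j')\rightsquigarrow(i,j)$, then
$d_{j'}<d_j\le T(i,c_j-1)\le T(i,c_{j'})$ by (T1). If
$(i',j)\rightsquigarrow(i,j)$, then $d_j\le T(i,c_j-1)<T(i',c_j)$ by (T2). Thus
$\Nb(A_T)\subset B_T$, which proves the inequality $\le$.

Conversely, let $A\subset X$. For increasing $i$ and decreasing $c$, define
$T(i,c)$ to be the largest of the numbers
\[
b_i,\qquad T(i,c+1),\qquad T(i-1,c-1)+1,\qquad
d_j\ \text{ for }(i,j)\in A\text{ with }c_j=c+1,
\]
omitting undefined terms. Then $T(i,c)<K-N+i\le K$, so $T$ is a tableau, and
$A\subset A_T$. We claim that $(i,j)\mapsto(i-1,j)$ maps $B_T\setminus\Nb(A)$
into $A_T\setminus A$. This gives $|B_T|-|\Nb(A)|\le|A_T|-|A|$, and hence the
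inequality $\ge$.

Let $(i,j)\in B_T\setminus\Nb(A)$, and let $c\ge c_j$ be maximal with
$T(i,c)>d_j$. Then $T(i,c)$ is neither $b_i$ nor $T(i,c+1)$. If it were $d_{j'}$
with $(i,j')\in A$ and $c_{j'}=c+1$, we would have
$c_j<c_{j'}\le b_i+1\le d_j+1\le d_{j'}$. This means
$\Gamma_j\prec\Gamma_{j'}$, contrary to $(i,j)\notin\Nb(A)$. Therefore
$(i-1,c-1)$ is a box and $d_j\le T(i-1,c-1)$. The chain
\[
a_{i-1}<a_i\le c_j\le c\le b_{i-1}+1\le b_i\le d_j
\]
shows that $\Delta_{i-1}\prec\Gamma_j$ and $\Delta_{i-1}\prec\Delta_i$. The
first relation and (T1) give $(i-1,j)\in A_T$. The second gives
$(i,j)\rightsquigarrow(i-1,j)$, so $(i-1,j)\notin A$.
\end{proof}

\subsection{The criterion}\label{sec: end}

We now allow $\n$ to have segments on any cuspidal lines. Segments on different
lines are not related by $\prec$ or $\trianglelefteq$, and a ladder lies by
definition on a single line. We use two more parts of the classification
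\cite{Zel,MS}. First, $Z(\n')\times Z(\n'')\simeq Z(\n'+\n'')$ if $\n'$ and
$\n''$ have no line in common. Second, the contragredient of $Z(\n)$ is
$Z(\n^\vee)$, where $[a,b]^\vee$ is the segment $[-b,-a]$ on the line of
$\rho^\vee$.

\begin{thm}[Lapid--M\'inguez]\label{thm: main}
Let $\m$ be a ladder and $\n$ any multisegment, and put
$\Pi=Z(\m)\times Z(\n)$.
\begin{enumerate}
\item The socle of $\Pi$ is $Z(\m+\n)$ if and only if $LC(\m,\n)$ holds.
\item The cosocle of $\Pi$ is $Z(\m+\n)$ if and only if $LC(\n,\m)$ holds.
\item $\Pi$ is irreducible if and only if both conditions hold.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\n=\n'+\n''$, where $\n'$ is the part on the line of $\m$. On
representations supported on that line, the functor $V\mapsto V\times Z(\n'')$
is exact and preserves irreducibility. It is fully faithful by Frobenius
reciprocity and the geometric lemma. So it commutes with taking socles. As
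$\n''$ contributes nothing to $X$ or $Y$, we may assume in (1) that $\n''=0$.
After shifting $\rho$ along its line and taking $K$ large, all segments lie in
$[1,K-N]$. Then (1) is the combination of Theorem \ref{thm: socle} and Lemma
\ref{lem: Hall}.

The contragredient exchanges socle and cosocle and preserves ladders. It also
reverses both $\prec$ and $\trianglelefteq$, so $(i,j)\mapsto(j,i)$ identifies
$LC(\m^\vee,\n^\vee)$ with $LC(\n,\m)$. Thus (2) is (1) for the pair
$(\m^\vee,\n^\vee)$. Finally, (3) follows from (1) and (2) because $Z(\m+\n)$
has multiplicity one in $[\Pi]$.
\end{proof}

\end{document}
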